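\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb, amsmath, amsthm, cite}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\dlog}{\,d\log}

\newtheorem{lem}{Lemma}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

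\title{A BRST Anomaly at the Generic Point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A quantum BRST charge for a coisotropic ideal $J\subset P$ deforms $P/J$ to a
module over the quantized algebra. By Gabber's theorem, coisotropy of the
support is necessary for any module to admit such a deformation. We show that
it is not sufficient, even if one may delete any hypersurface from the
constraint surface and use modules of any rank. We construct a prime
coisotropic ideal of height two in the ring of convergent power series on the
symplectic space $\C^{12}$ which has no quantization at its generic point. As a
corollary, the quantum master equation has no solution for any BFV model of any
localization of $J$, and the constraint surface is not a component of the
support of any coherent deformation quantization module without
$\hbar$-torsion. The anomaly comes from four explicit polynomials whose
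commutation relations cannot be realized by matrices of any size over the Weyl
algebra.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Gauge systems in Hamiltonian form are quantized by means of the BRST complex of
Batalin, Fradkin and Vilkovisky \cite{bv, bf, ht}. The input is a Poisson
algebra $P$ of functions on phase space and the ideal $J$ generated by the
constraints. The constraints are of first class if $J$ is coisotropic, that is,
if $\{J,J\}\subset J$. On the classical level nothing more is needed. Building
on \cite{kostant-sternberg, stasheff}, M\"uller-Lennert \cite{ml} gives a
construction of a BRST charge for every coisotropic ideal of a Noetherian
Poisson algebra. He also quantizes this charge in the polynomial symplectic
case, provided that the second BRST cohomology vanishes. A failure of
quantization is called an anomaly.

A quantum BRST charge produces a module over the quantized algebra whose
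classical limit is $P/J$. The involutivity theorem of Sato, Kawai and Kashiwara
\cite{skk}, in the algebraic form due to Gabber \cite{gabber}, says that the
support of such a classical limit is always coisotropic; see \cite{ks} for
deformation quantization modules. This is a condition at the generic points of
the support. Near a smooth point of the constraint surface it is also
sufficient, by the Darboux theorem. One is led to ask whether coisotropy is the
only condition at a generic point. In physical terms: can every anomaly be
removed by deleting a hypersurface from the constraint surface and giving the
wave functions finitely many components?

The obstructions in the literature do not decide this. Willwacher
\cite{willwacher} showed that the anomaly of Cattaneo and Felder \cite{cf} can
be nontrivial. His example is a module of rank one at a zero of the Poisson
tensor. The obstructions of Bordemann \cite{bordemann}, of Baranovsky, Ginzburg
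and Pecharich \cite{bgp}, and of \cite{baranovsky, bh} concern a prescribed
bundle on a smooth variety. Corr\^ea and Noja \cite{cn} obstruct the lifting of
Hamiltonian connections in families of degenerate Poisson structures. Coutinho,
Holland and Levcovitz \cite{chl} found conormal varieties which are not
characteristic varieties, but these are Lagrangian and can be quantized at the
generic point. The closest work is that of Garay and van Straten \cite{gvs}.
They prove that the anomalies of an integrable system are supported on its
singular fibers, and they note that they obtain no such result for general
involutive systems.

In this note we answer the question in the negative. We construct two Poisson
commuting meromorphic constraints near the origin of $\C^{12}$ whose constraint
surface has no quantization at its generic point. No restriction is placed on
the rank of the module or on its regularity along the constraint surface. The
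obstruction is formal in $\hbar$, and arbitrary poles are allowed at each
order. A single constraint can always be quantized, so the number two is
optimal. To our knowledge, no anomaly at a generic point was known on a
symplectic phase space. Our constraints are analytic, and we do not settle the
corresponding question for polynomial ones.

The proof has two parts. We first exhibit a polynomial Hamiltonian with three
integrals which cannot be preserved by any matrix quantization. This statement
is in the spirit of Groenewold's theorem \cite{groenewold}, but it involves
only vanishing brackets. It follows from a count of zeros reminiscent of the
arguments of Chebyshev and Landau on ratios of factorials. This anomaly sits at
a special point, and localization would discard it. In the second part we
therefore place it in the holonomy of a gauge orbit that is Zariski dense in
the constraint surface. No hypersurface contains such an orbit. The idea of
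prescribing holonomy by gluing along a rational curve is taken from Lins Neto
\cite{linsneto}, and the density argument uses the device behind Osgood's
example of an analytic map with Zariski dense image. Modules which are
irregular along the constraint surface are handled by a variant of the
Levelt--Turrittin reduction \cite{levelt}.

\section{Generic Quantizations}

Let $P$ be the ring of convergent power series at the origin of a complex
symplectic vector space. It is a unital, Noetherian Poisson algebra. In Darboux
coordinates we use the bracket
\begin{align*}
  \{f,g\}=\sum_i(\p_{p_i}f\,\p_{q_i}g-\p_{q_i}f\,\p_{p_i}g),
\end{align*}
and we set $X_f=\{f,-\}$. If $R$ is a localization or a completion of $P$, then
$R[[\hbar]]$ is endowed with the Moyal product, so that
$[p_i,q_j]=\hbar\delta_{ij}$. In quantum algebras, juxtaposition denotes this
product.

\begin{defi}
  A \emph{generic quantization} of a prime ideal $J\subset P$ is a nonzero,
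  finitely generated left $P_J[[\hbar]]$-module $M$ without $\hbar$-torsion
  such that $M/\hbar M$ has finite length over the local ring $P_J$.
\end{defi}

We do not require that $J$ annihilates $M/\hbar M$. A principal prime ideal
$(g)$ has the generic quantization $P_J[[\hbar]]/P_J[[\hbar]]g$. Lagrangian
primes have one too, see remark \ref{rem:lagrangian}. Our main result is

\begin{thm}
  \label{thm:main}
  Let $P$ be the ring of convergent power series on the symplectic vector space
  $\C^{12}$. There is a prime coisotropic ideal $J\subset P$ of height two which
  has no generic quantization. The ideal $JP_J$ is generated by two Poisson
  commuting elements.
\end{thm}

The proof occupies sections \ref{sec:anomaly} to \ref{sec:obstruction}. We
derive the consequences for BRST charges and for supports in section
\ref{sec:consequences}. The two appendices contain the algebraic tools.

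\section{A Polynomial Anomaly}
\label{sec:anomaly}

\subsection{The Hamiltonians}

Let $Y=\C^8$ have Darboux coordinates $y=(q,p,u_1,v_1,u_2,v_2,u_3,v_3)$, with
$\{p,q\}=\{v_j,u_j\}=1$. Fix complex numbers $\lambda_j$ such that
$1,\lambda_1,\lambda_2,\lambda_3$ are linearly independent over $\Q$. Set
$n_j=u_jv_j$, $c=n_2$ and $a=q(q-4c)(q+3c)$. Define
\begin{align*}
  f&=ap+84c^2n_1, & g_+&=u_1q^{11}(q-4c)p^4,\\
  g_0&=\lambda_1n_1+\lambda_2n_2+\lambda_3n_3, &
  g_-&=v_1(q-4c)^{10}(q+3c)^{11}p^7.
\end{align*}

\begin{lem}
  \label{lem:classical}
  We have $\{f,g_0\}=\{f,g_\pm\}=0$ and $g_-g_+=n_1(ap)^{11}$.
\end{lem}
\begin{proof}
  Let $I=q^7(q-4c)^{-3}(q+3c)^{-4}$. Then
  \begin{align}
    \label{eq:I}
    \{ap,I\}=\big(7(q-4c)(q+3c)-3q(q+3c)-4q(q-4c)\big)I=-84c^2I.
  \end{align}
  Hence $f$ commutes with $u_1I$ and $v_1I^{-1}$, as well as with $ap$ and the
  $n_j$. Now use $g_+=u_1I(ap)^4$ and $g_-=v_1I^{-1}(ap)^7$.
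\end{proof}

Fix integers $r,e\geq1$. Let $W=\C[[y,\eps]]$ with the Moyal product for
$\hbar=\eps^e$, and let $\cA=\Mat_r(W)$. Denote by $\m\subset\cA$ the ideal
generated by $y$ and $\eps$. We call the elements of $W\cdot1+\hbar\cA$
\emph{almost scalar}. Derivations of $\cA$ are understood to be
$\C[[\eps]]$-linear and to preserve $\m$. Each has the form $\hbar^{-1}\ad F$
with $F$ almost scalar. Its \emph{symbol} is $F$ modulo $\eps$, normalized to
vanish at the origin. We refer to appendix \ref{sec:weyl} for these notions.

\begin{thm}
  \label{thm:anomaly}
  There are no derivations $\delta_f,\delta_0,\delta_+,\delta_-$ of $\cA$ with
  symbols $f,g_0,g_+,g_-$ such that $\delta_f$ commutes with the other three.
\end{thm}

The reason is roughly the following. A quantization of $g_-g_+$ has eleven
zeros as a function of the quantized $ap$. The three zeros of $a$ force
arithmetic progressions of such zeros, with steps $\frac17$, $\frac13$ and
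$\frac14$. These occupy at least twelve classes modulo $\Z$.

For the rest of this section we assume that the four derivations exist.

\subsection{Removing the Parameters}

Let $\kappa$ be an algebraic closure of $\Frac\C[[c,c']]$, where $c,c'$ are now
central variables. Set
\begin{align*}
  R=\kappa\otimes_{\C[[c,c']]}\C[[c,c',q]],\qquad
  \cG=\Mat_r\big(R[[p,u_1,v_1,\eps]]\big),\qquad \nu=-\frac{ap}{84c^2}.
\end{align*}

\begin{lem}
  \label{lem:normalize}
  There are almost scalar elements $H,T,G_\pm\in\cG$, congruent to
  $\nu,n_1,g_\pm$ modulo $\eps$, with
  \begin{align*}
    [H,T]=0,\qquad [H,G_\pm]=[T,G_\pm]=\pm\hbar G_\pm.
  \end{align*}
  Moreover, $T=u_1v_1+\hbar\mu$ for a constant diagonal matrix $\mu$.
\end{lem}
\begin{proof}
  Let $S$ be the semisimple part of $\delta_0$. Choose $\Q$-linear maps
  $\C\to\Q$ sending $\lambda_i$ to the Kronecker symbol $\delta_{ij}$. Applying
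  them to the eigenvalues of $S$, we obtain commuting semisimple derivations
  $D_1,D_2,D_3$ with symbols $n_1,n_2,n_3$. They commute with $\delta_f$. By
  lemma \ref{lem:linearize}, we may assume $D_j=\hbar^{-1}\ad T_j$, where
  $T_j-u_jv_j$ is $\hbar$ times a constant diagonal matrix.

  Write $\delta_f=\hbar^{-1}\ad F$ and $\delta_\pm=\hbar^{-1}\ad G_\pm$. The
  element $D_jF$ is central. Hence $D_j^2F=0$, and so $D_jF=0$. Replace $G_\pm$
  by its component with eigenvalues $(\pm1,0,0)$ for $(D_1,D_2,D_3)$. It is
  still almost scalar, with the same symbol. The commutator $[F,G_\pm]$ was
  central, so its component with these eigenvalues vanishes. Thus now
  $[F,G_\pm]=0$.

  The elements $F$, $T=T_1$ and $G_\pm$ are killed by $D_2$ and $D_3$. Apply the
  map of lemma \ref{lem:psi} to the pairs $(u_2,v_2)$ and $(u_3,v_3)$. On such
  elements it is a homomorphism, which turns $n_2,n_3$ into central variables
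  $c,c'$. Pass to $\cG$ and set $H=T-F/(84c^2)$.
\end{proof}

Let $\cC\subset\cG$ be the centralizer of $H$ and $T$. Both lie in the ideal
generated by $p,u_1,v_1,\eps$, so that power series in them converge. Hence
$\cC$ is an algebra over $B_0=\kappa[[h,n,\eps]]$, with $h\mapsto H$ and
$n\mapsto T$. It contains the elements
\begin{align*}
  b_N=G_-^NG_+^N,\qquad N\geq1.
\end{align*}

\subsection{The Three Critical Points}

We label the zeros $q_k$ of $a$ by the order $k$ of $I$ at them. Thus $q_7=0$,
$q_{-3}=4c$ and $q_{-4}=-3c$.

\begin{lem}
  \label{lem:local}
  For $k\in\{7,-3,-4\}$, there is a faithful $\cC$-module $V_k$ which is free of
  rank $r$ over $B_0$, a $\cC$-linear endomorphism $\theta$ of $V_k$, and a
  decomposition of $V_k$ into blocks stable under $\cC$ and $\theta$, such that
  the following holds for some integer $C\geq0$ and all $N$.
  \begin{enumerate}
  \item $\theta=\vartheta+\hbar\Theta$, where $\Theta$ is $\cC$-linear,
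    $\vartheta\in B_0$ and $\vartheta\equiv kh\pmod\eps$.
  \item Modulo $\eps$, the element $b_N$ acts as a nonzero constant times
    $n^Nh^{11N}$.
  \item On each block, $b_N=b'\prod_\rho(\theta-\rho\hbar)$. Here $\rho$ runs
    through an arithmetic progression in $\kappa$ of step one with at least
    $|k|N-C$ terms, and $b'$ is a $B_0$-linear endomorphism commuting with
    $\theta$ and $b_N$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Since $\C[[c,c',q]]=\C[[c,c']][[q-q_k]]$, Taylor expansion at $q_k$ embeds $R$
  into $\kappa[[q-q_k]]$. Hence it embeds $\cG$ into
  $\cA_k=\Mat_r(\kappa[[q-q_k,p,u_1,v_1,\eps]])$. Choose a formal coordinate
  $\tilde q$ at $q_k$ with $\tilde q^{\,k}=I$, and let $\tilde p$ be the
  conjugate momentum. By equation \eqref{eq:I}, $\nu=\tilde q\tilde p/k$.

  Let $S$ be the semisimple part of $k\hbar^{-1}\ad H$ on $\cA_k$. It has symbol
  $\tilde q\tilde p$ and commutes with the semisimple derivation
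  $\hbar^{-1}\ad T$. It kills $\cC$, and $SG_\pm=\pm kG_\pm$. Apply lemma
  \ref{lem:linearize} to these two derivations, and then lemma \ref{lem:psi} to
  the pairs $(\tilde q,\tilde p)$ and $(u_1,v_1)$. Call the new variables
  $\theta$ and $n$. We obtain an injective homomorphism
  \begin{align*}
    \psi:\cC\to\Mat_r(\kappa[[\theta,n,\eps]]).
  \end{align*}
  After translating $n$ by an element of $\eps\kappa[[\eps]]$, we have
  $\psi(T)=n$. Set $V_k=\kappa[[\theta,n,\eps]]^r$, with the blocks of lemma
  \ref{lem:psi} for the pair $(\tilde q,\tilde p)$.

  Modulo $\hbar$, the matrix $\psi(H)$ is a scalar series
  $\eta(\theta,n,\eps)$, and $\eta\equiv\theta/k\pmod\eps$. So $V_k/\eps V_k$ is
  free of rank $r$ over $\kappa[[h,n]]$. As $V_k$ is complete and has no
  $\eps$-torsion, it is free over $B_0$. Let $\vartheta(h,n,\eps)$ be the series
  inverse to $\eta$ in the first variable. It acts as $\theta$ modulo $\hbar$,
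  which gives (1). Statement (2) follows from lemma \ref{lem:classical}.

  One of the factors $G_\pm^N$ of $b_N$ has $S$-eigenvalue $-|k|N$. By parts (1)
  and (3) of lemma \ref{lem:psi}, each block of the matrix $\psi(b_N)$ is
  divisible by a product as in (3). The quotient $b'$ commutes with $\psi(H)$
  because $\psi(b_N)$ does. Hence it is $B_0$-linear.
\end{proof}

\subsection{Counting Zeros}

\begin{proof}[Proof of theorem \ref{thm:anomaly}]
  Take a common constant $C$ in lemma \ref{lem:local}, fix $N>12C$, and write
  $b=b_N$. Let $\kappa'$ be an algebraic closure of $\kappa((n))$. Extend
  scalars from $B_0$ to the factorial ring $B=\kappa'[[h,\eps]]$. Let $\Omega$
  be an algebraic closure of $\kappa'((\eps))$, with its absolute value. By
  Weierstrass preparation, an element of $B$ which is a nonzero constant times
  $h^d$ modulo $\eps$ has exactly $d$ zeros in $\{h\in\Omega:|h|<1\}$, counted
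  with multiplicity.

  The three modules $V_k$ are faithful. Hence $b$ has the same minimal
  polynomial on all of them over $\Frac B_0$, and so over $\Frac B$. Let
  $\chi\in B[Z]$ be a monic irreducible factor of it, of degree $m$. By lemma
  \ref{lem:local} (2), the element $\chi(0)$ has exactly $11Nm$ zeros.

  Fix $k$. By Hensel's lemma, each block of $B\otimes V_k$ splits according to
  the eigenvalues of $\Theta$ modulo $(h,\eps)$. The summands are stable under
  $b$, $b'$ and $\Theta$. Choose one on which $\chi(b)$ is not injective, and
  let $\tau\in\kappa'$ be the corresponding eigenvalue. Let $E$ be the kernel of
  $\chi(b)$ on this summand, over $\Frac B$. Its dimension is $ml$ for some
  $l\geq1$, and
  \begin{align*}
    \pm\chi(0)^l=\det(b|E)=\det(b'|E)\prod_\rho d_\rho,\qquad
    d_\rho=\det(\vartheta-\rho\hbar+\hbar\Theta\,|\,E).
  \end{align*}
  All these determinants lie in $B$, since characteristic polynomials on $E$
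  divide those on the summand. For the same reason, the characteristic
  polynomial of $\Theta$ on $E$ is $(Z-\tau)^{ml}$ modulo $(h,\eps)$.

  We have $d_\rho\equiv(kh)^{ml}\pmod\eps$, so $d_\rho$ has $ml$ zeros. At each
  of them, $|\vartheta-(\rho-\tau)\hbar|<|\hbar|$. Let $h_k$ be the unique zero
  of $\vartheta$. Since $\vartheta(h)=(h-h_k)(k+O(\eps))$, we conclude that
  $\chi(0)$ has at least $m$ zeros in each of the discs
  \begin{align*}
    \Big|h-h_k-\frac{\rho-\tau}{k}\hbar\Big|<|\hbar|.
  \end{align*}

  Regard these discs as elements of the group
  $\Omega/\{h:|h|<|\hbar|\}$. They form a progression of step $\hbar/k$ with at
  least $|k|N-C$ terms. Modulo $\Z\hbar$, this progression fills a coset of a
  subgroup of order $|k|$, and it has at least $N-C$ terms in each of the $|k|$
  classes. Now let $k$ vary. The orders $3,4,7$ are pairwise coprime. Hence two
  of the cosets share at most one element, and if all three pairs meet, they
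  meet in the same element. The union of the cosets thus has at least
  $3+4+7-2=12$ elements. We have found $12(N-C)$ disjoint discs, whence
  $12(N-C)m\leq11Nm$. This contradicts $N>12C$.
\end{proof}

\section{The Constraints}
\label{sec:constraints}

Our phase space is $T^*\C^2\times Y$, with coordinates $(x_1,x_2,\xi_1,\xi_2,y)$
and $\{\xi_i,x_j\}=\delta_{ij}$. Thus $P=\C\{x,\xi,y\}$. The constraints will
have the form $\xi_i+\alpha_i(x,y)$.

\subsection{Flat Forms}

Consider a one-form $\alpha=\alpha_1dx_1+\alpha_2dx_2$ on an open subset of the
product of a surface with $Y$. We call it \emph{flat} if
\begin{align*}
  \p_{x_1}\alpha_2-\p_{x_2}\alpha_1+\{\alpha_1,\alpha_2\}=0,
\end{align*}
that is, if the functions $\xi_i+\alpha_i$ Poisson commute. Its \emph{leaves}
are the integral surfaces of the vector fields $\p_{x_i}+X_{\alpha_i}$. They are
the gauge orbits. Set
\begin{align*}
  \beta_\alpha=p\,dq+\sum_jv_j\,du_j-\alpha.
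\end{align*}
Then $\alpha$ is flat if and only if the kernel of $d\beta_\alpha$ has rank two,
and in this case the kernel is tangent to the leaves. A \emph{gauge
transformation} from $\alpha$ to $\alpha'$ is a local biholomorphism $\Phi$ over
the identity of the surface with $\Phi^*\beta_{\alpha'}=\beta_\alpha+dS$ for
some function $S$. It is symplectic on the fibers and preserves flatness and
leaves. By Cartan's formula, transport along the leaves in one coordinate
direction is a gauge transformation to $\alpha$ from the pullback of its
restriction to the initial slice.

\subsection{Local Models}

We first work over the surface with coordinates $(t,z)\in\C\times\PP^1$. The
variables $t$ and $y$ are always small. Let $D_0,D_1$ be the discs of radius
$\frac13$ around $z=0$ and $z=1$. Let $D_\infty\subset\PP^1$ be the complement
of the concentric closed discs of radius $\frac14$. Our forms and maps will be
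defined on slightly larger sets, so that all bounds are uniform in $z$.

Over $D_\infty$ we take the flat form $\alpha^\infty=(f+n_3)\dlog z$. Over $D_0$
we set $w=z/t^3$ and $\ell_m=\dlog(1-m/w)$, and we take
\begin{align*}
  \alpha^0=\alpha^\infty+g_0\ell_2+g_+\ell_3+g_-\ell_4+zv_3\ell_6.
\end{align*}
This form is flat. Indeed, the $\ell_m$ are closed multiples of $dw$, and their
coefficients are constant on the leaves of $\alpha^\infty$ by lemma
\ref{lem:classical}.

For $D_1$, choose a basis $Q_1,\dots,Q_{36}$ of the quadratic forms on $Y$ which
consists of squares of linear forms. Consider the flat form
\begin{align*}
  \alpha^{\mathrm{lin}}=\sum_{m=1}^{36}Q_m\dlog\Big(1-\frac{mt^3}{z-1}\Big).
\end{align*}
Its leaves solve a linear Fuchsian system in the variable $(z-1)/t^3$. The
monodromy around the point $m$ is unipotent, with logarithm conjugate to $2\pi
iX_{Q_m}$. Multiply all $Q_m$ by a small constant. The conjugating matrices are
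then close to the identity, so these logarithms span $\mathfrak{sp}_8$. Hence
the monodromy group is Zariski dense in $\mathrm{Sp}_8$. Let $\Pi$ be the
transport along the leaves of $\alpha^\infty$ over $D_1$, starting at $z=1$. Set
\begin{align*}
  \alpha^1=\alpha^\infty+(\Pi^{-1})^*\alpha^{\mathrm{lin}}.
\end{align*}
Then $\Pi$ is a gauge transformation from $\alpha^{\mathrm{lin}}$ to $\alpha^1$,
so $\alpha^1$ is flat. The coefficients of $\alpha^1$ and $\alpha^\infty$ vanish
to second order at $y=0$.

\subsection{Gluing}

For $j=0,1$, the form $\alpha^j$ is holomorphic over the annulus $D_j\cap
D_\infty$, and there $\alpha^j-\alpha^\infty=O(t^2)dt+O(t^3)dz$. Transport along
its leaves in the $t$-direction, starting at $t=0$, gives a gauge transformation
$\Psi_j$ from $\alpha^\infty$ to $\alpha^j$. Both $\Psi_j-\id$ and the
corresponding function $S$ are divisible by $t^3$.

\begin{lem}
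  \label{lem:glue}
  There is a flat meromorphic form $\alpha$ near the curve $\{t=0,\ y=0\}$ in
  $\C\times\PP^1\times Y$, and there are holomorphic gauge transformations
  $\Phi_j$ from $\alpha$ to $\alpha^j$ over $D_j$, for $j=0,1,\infty$, such that
  \begin{enumerate}
  \item $\Phi_j\equiv\id\pmod{t^3}$, and $\Phi_j=\Psi_j\Phi_\infty$ over the two
    annuli,
  \item $\alpha-\Phi_j^*\alpha^j$ is holomorphic and divisible by $t^2$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Glue the three charts by means of $\Psi_0$ and $\Psi_1$. We obtain a germ of a
  complex manifold along a rational curve, on which $t$ and $z$ are globally
  defined. The normal bundle $\mathcal N$ of the curve is trivial of rank nine.
  By Kodaira's theorem \cite{kodaira}, a compact submanifold with
  $H^1(\mathcal N)=0$ belongs to a family parametrized by a neighborhood of zero
  in $H^0(\mathcal N)$, whose characteristic map is the identity. Here the
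  curves of the family therefore foliate a neighborhood of the given one. Each
  projects isomorphically to the $z$-line, and $t$ is constant on it. Label a
  curve by the coordinates $(t,y)$ of its point over $z=\infty$. Let
  $\Phi_j(t,z,y)$ be the coordinates in the $j$-th chart of its point over $z$.
  Then $\Phi_j=\Psi_j\Phi_\infty$.

  The coefficients of $1,t,t^2$ in the $Y$-components of the $\Phi_j$ agree on
  the overlaps. So do the fiberwise pullbacks of the symplectic form. They are
  holomorphic in $z\in\PP^1$ and hence equal to their values at $z=\infty$. This
  proves (1) and shows that $\Phi_j$ is symplectic on the fibers.

  By the Poincar\'e lemma on the fibers,
  $\Phi_j^*\beta_{\alpha^j}=\beta_{\tilde\alpha^j}+dS_j$, where $S_j$ is
  divisible by $t^3$ and $\tilde\alpha^j$ is a flat form satisfying (2). Over an
  annulus, $\tilde\alpha^j-\tilde\alpha^\infty$ is the differential of a
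  function divisible by $t^3$. This function does not depend on $y$, since its
  differential has no $dy$-component. Split the two functions by Laurent
  expansion in $z$, and subtract the differentials of the pieces from the
  $\tilde\alpha^j$. The resulting forms glue to $\alpha$.
\end{proof}

The poles of $\alpha$ lie over finitely many algebraic curves in the
$(t,z)$-surface. After multiplication by a polynomial in $t$ and $z$, its
coefficients are thus polynomials in $z$ over $\C\{t,y\}$. We now substitute
\begin{align*}
  x_1=t,\qquad x_2=tz.
\end{align*}
We obtain $\alpha=\alpha_1dx_1+\alpha_2dx_2$ with
$\alpha_i\in\C\{x,y\}[\Delta^{-1}]$, for some nonzero polynomial $\Delta(x)$.
Define the meromorphic map
\begin{align*}
  \sigma(t,z,y)=(x,\ \xi=-\alpha(x,y),\ y).
\end{align*}
Since $dz=(dx_2-z\,dx_1)/t$, lemma \ref{lem:glue} gives

\begin{rem}
  \label{rem:bounded}
  Consider a submanifold on which the coefficients of $\Phi_j^*\alpha^j$ vanish
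  identically. For bounded $z$, the restriction of $\sigma$ to it is
  holomorphic, and the components $x$ and $\xi$ are divisible by $t$.
\end{rem}

\subsection{The Special Leaf}

Let $\Sigma\subset Y$ be the $u_3$-axis. The coefficients of $\alpha^0$ and
$\alpha^\infty$ vanish on $\Sigma$, and their Hamiltonian vector fields are
tangent to it. In terms of $s=u_3/z$, the leaves of $\alpha^0$ with values in
$\Sigma$ are the solutions of
\begin{align*}
  ds=\lambda_3s\,\ell_2+\ell_6.
\end{align*}
Let $U$ be the closed disc $|w-3|\leq\frac32$. The only singular point of the
equation in $U$ is $w=2$, with exponent $\lambda_3\notin\Z$. Hence there is a
solution $s=\varphi(w)$ which is holomorphic on $U$. Its continuation has a
logarithmic branch point at $w=6$, so $\varphi$ is not algebraic. Let $\cL$ be
the leaf of $\alpha$ which corresponds to $\varphi$ under $\Phi_0$. It is a
graph $y=y_\cL(t,w)$ over $t\neq0$, $w\in U\setminus\{2,3,4\}$.

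\begin{lem}
  \label{lem:holonomy}
  There are Darboux coordinates on the fibers, centered on $\cL$, with the
  following property for each $N\geq2$. The holonomy of $\cL$ around $t=0$ acts
  on $\C[[y]]/(y)^N$ as $\exp(\pm6\pi iX_f)$. The Lie algebra of the Zariski
  closure of the holonomy group contains $X_{g_0}$ and $X_{g_\pm}$.
\end{lem}
\begin{proof}
  Take the coordinates of the chart over $D_0$, and replace $u_3,v_3$ by
  $u_3/z-\varphi(w)$ and $zv_3$. The leaves become those of
  \begin{align*}
    f\dlog(t^3w)+g_0\ell_2+g_+\ell_3+g_-\ell_4,
  \end{align*}
  and $\cL$ becomes $y=0$. This proves the first claim.

  The first term commutes with the others and has no periods in $U$, so it does
  not contribute to loops in $U$. Let $\mathbf T$ be the torus generated by the
  $X_{n_j}$. Let $\mathbf U$ be the unipotent group whose Lie algebra is
  generated by $X_{g_\pm}$. The holonomy of loops in $U$ lies in $\mathbf
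  T\ltimes\mathbf U$. Modulo $\mathbf U$, the loop around $w=2$ gives
  $\exp(\pm2\pi iX_{g_0})$. This element generates a Zariski dense subgroup of
  $\mathbf T$, by the choice of the $\lambda_j$. The residues at $w=3,4$ are
  nilpotent, so the corresponding holonomies are conjugate in $\mathbf
  T\ltimes\mathbf U$ to exponentials of nonzero multiples of $X_{g_+}$ and
  $X_{g_-}$. Their logarithms span the Lie algebra of $\mathbf U$ modulo
  commutators. Hence the Zariski closure is all of $\mathbf T\ltimes\mathbf U$.
\end{proof}

\subsection{The Ideal}

Let $\cH$ be the ring of germs of holomorphic functions of $(t,w)$ along
$\{0\}\times U$, and let $\Lambda=\Frac\cH$. By remark \ref{rem:bounded}, the
components of $\sigma|_\cL$ lie in $t\cH$. For $F\in P$, we can therefore expand
$F\circ\sigma$ along $\cL$. This defines a homomorphism
\begin{align*}
  \iota:P\to\Lambda[[y-y_\cL]].
\end{align*}

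\begin{defi}
  Let $J$ be the kernel of $\iota$, and let $K=\Frac(P/J)$.
\end{defi}

\begin{lem}
  \label{lem:ideal}
  The ideal $J$ is prime and coisotropic of height two, and $JP_J$ is generated
  by $\xi_1+\alpha_1$ and $\xi_2+\alpha_2$.
\end{lem}
\begin{proof}
  The target of $\iota$ is a domain, so $J$ is prime. We have $\Delta\notin J$
  and $\xi_i+\alpha_i\in JP_J$. These two elements are independent modulo
  $J^2P_J$, as one sees by applying $\p_{\xi_1}$ and $\p_{\xi_2}$. Let $\p$ be
  one of the ten partial derivatives in $x$ and $y$. By the chain rule, the
  vector field $\p-\sum_i(\p\alpha_i)\p_{\xi_i}$ preserves $JP[\Delta^{-1}]$. So
  the germ $V(J)$ has ten independent tangent vector fields outside $\Delta=0$,
  and $J$ has height at most two. Hence the $\xi_i+\alpha_i$ form a regular
  system of parameters of $P_J$. They Poisson commute, so $\{J,J\}\subset
  JP_J\cap P=J$.
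\end{proof}

The next lemma says that $\cL$ is Zariski dense in the constraint surface.

\begin{lem}
  \label{lem:dense}
  If $F\in P$ and $F\circ\sigma$ vanishes on $\cL$, then $F\in J$. Hence $\iota$
  extends to an embedding of the field $K$ into $\Lambda[[y-y_\cL]]$.
\end{lem}
\begin{proof}
  Write $\tilde F=F\circ\sigma$. Let $\Sigma_0$ be the threefold over $D_0$
  which $\Phi_0$ maps to $\{y\in\Sigma\}$. By remark \ref{rem:bounded}, the
  restriction of $\tilde F$ to $\Sigma_0$ is a holomorphic function of
  $(t,z,u_3)$ for $z\in D_0$ and small $t,u_3$. Substitute $z=t^3w$ and
  $u_3=t^3ws$ in its Taylor series. The result is $\sum_kt^kF_k(w,s)$ with
  polynomials $F_k$. By assumption $F_k(w,\varphi(w))=0$. Since $\varphi$ is not
  algebraic, all $F_k$ vanish. Hence $\tilde F=0$ on $\Sigma_0$.

  The equation $y=0$ in the charts over $D_\infty$ and $D_1$ defines a leaf
  $\cL_0$ of $\alpha$, because $\Psi_1$ fixes $y=0$. We consider it over
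  $|z|<2$, away from the poles. By remark \ref{rem:bounded}, $\tilde F$ is
  holomorphic near $\cL_0$ for small $t\neq0$. The map $\Psi_0$ preserves
  $\Sigma$. So, over the annulus $D_0\cap D_\infty$, the leaf $\cL_0$ lies in
  $\Sigma_0$, which is a union of leaves and meets each fiber in a smooth curve.

  Fix $t$. By analytic continuation, $\tilde F$ vanishes on the transport of
  this germ of a curve along every path in $\cL_0$. Transport it to a fiber over
  $D_1$, and then around all loops in $D_1$. The linear parts of these
  holonomies are Zariski dense in $\mathrm{Sp}_8$. Hence the tangent lines of
  the resulting curves have Zariski dense union. If $\tilde F$ were nonzero on
  this fiber, its lowest homogeneous term would vanish on all these lines, which
  is impossible.

  As $t$ and the fiber were arbitrary, $\tilde F$ vanishes on a neighborhood of
  $\cL_0$. It is holomorphic near the complement of $t=0$ and of the poles in
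  $\Sigma_0$. This set is connected, meets $\cL_0$, and contains $\cL$ for small
  $t$. Hence $\tilde F$ vanishes near $\cL$.
\end{proof}

\section{The Obstruction}
\label{sec:obstruction}

\subsection{From Modules to Connections}

The ten vector fields in the proof of lemma \ref{lem:ideal} induce commuting
derivations of $K$, which we denote by $\p_{x_i}$ and $\p_y$. They extend
uniquely to any finite extension $K'$. The derivations $\p_y$ define a Moyal
product on $K'[[\eps]]$, where $\hbar=\eps^e$.

\begin{lem}
  \label{lem:connection}
  Suppose that $J$ has a generic quantization. Then, for some finite extension
  $K'$ of $K$ and some $r,e\geq1$, the algebra $\Mat_r(K'[[\eps]])$ has two
  commuting derivations
  \begin{align*}
    \cD_i=\p_{x_i}+\hbar^{-1}\ad A_i,
  \end{align*}
  where $A_i$ is almost scalar and $A_i\equiv\alpha_i\pmod\eps$.
\end{lem}
\begin{proof}
  Let $M$ be a generic quantization, and let $\hat P$ be the completion of
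  $P_J$. Each $M/\hbar^kM$ has finite length. A Moyal product of $l$ elements of
  $J$ differs from their ordinary product by terms in $\hbar^jJ^{l-2j}$ with
  $j\geq1$. By descending induction on the power of $\hbar$, the module
  $M/\hbar^kM$ is therefore killed by all series with coefficients in a high
  power of $JP_J$. Since $M$ is $\hbar$-adically complete, it is a module over
  $\hat P[[\hbar]]$.

  We have $\p_{\xi_i}(\xi_j+\alpha_j)=\delta_{ij}$. By Taylor's formula, the
  common kernel of the $\p_{\xi_i}$ in $\hat P$ is a coefficient field. We
  identify it with $K$, so that $\hat P=K[[\xi_1+\alpha_1,\xi_2+\alpha_2]]$. It
  contains $\C\{x,y\}$, and the partial derivatives in $x$ and $y$ restrict to
  the derivations above. Hence $K[[\hbar]]$ is a subalgebra of $\hat
  P[[\hbar]]$, and $[\xi_i,k]=\hbar\p_{x_i}k$ for its elements $k$. The module
  $M$ is free of finite rank over this subalgebra. The operators
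  $\nabla_i=\xi_i/\hbar$ on $M[\hbar^{-1}]$ commute, and $\xi_i+\alpha_i$ is
  nilpotent on $M/\hbar M$.

  Apply lemma \ref{lem:slopes}. We obtain a free $K'[[\eps]]$-module of rank
  $r\geq1$ which is stable under $\nabla_i+a_i/\hbar$, where
  $a_i\equiv\alpha_i\pmod\eps$. Let $C_i$ be the matrices of these two operators
  in a basis. Linear endomorphisms of the module are given by right
  multiplication of row vectors with matrices, and they commute with the left
  multiplications by $a_i$. So the commutators with $\nabla_1,\nabla_2$ define
  commuting derivations of $\Mat_r(K'[[\eps]])$. They have the required form,
  with $A_i=a_i-\hbar C_i$.
\end{proof}

\begin{rem}
  \label{rem:lagrangian}
  For a Lagrangian prime ideal, choose linear Darboux coordinates $(x,\xi)$ such
  that the $\p_{\xi_i}$ are generically transverse to its zero set. Again $\hat
  P=K[[\xi+\alpha]]$, where now $\alpha$ is a closed form with coefficients in
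  the residue field $K$. Then $K[[\hbar]]$, with $\xi_i$ acting as
  $\hbar\p_{x_i}-\alpha_i$, is a generic quantization.
\end{rem}

\subsection{Monodromy}

\begin{proof}[Proof of theorem \ref{thm:main}]
  By lemma \ref{lem:ideal}, it remains to exclude a generic quantization.
  Suppose there is one, and take $K',r,e,\cD_i$ from lemma
  \ref{lem:connection}. Let $\cA$ be the algebra of theorem \ref{thm:anomaly}
  for these $r$ and $e$.

  By lemma \ref{lem:dense} and Hensel's lemma, $\iota$ extends to an embedding
  $K'\to\Lambda'[[y-y_\cL]]$, with $\Lambda'$ finite over $\Lambda$. It
  intertwines $\p_y$ with the formal derivatives in $y-y_\cL$. It intertwines
  $\p_{x_i}$ with the derivation which acts as $\p_{x_i}$ on $\Lambda'$ and
  kills $y$. The formula for $\cD_i$ thus defines derivations of
  $\Mat_r(\Lambda'[[y-y_\cL,\eps]])$. They commute, since their commutator kills
  $\Lambda'$, the coordinates $y$ and the matrix units. They preserve the ideal
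  generated by $y-y_\cL$ and $\eps$, since $\cL$ is a leaf.

  Fix $N\geq2$. We have obtained a flat connection on
  $\Lambda'\otimes\cA/\m^N$ which is compatible with the product, and for which
  $\eps$ is horizontal. Its matrix involves finitely many elements of
  $\Lambda'$. A nonzero element of $\cH$ has no zeros on $D^*\times U^\circ$, if
  $D^*$ is a small punctured $t$-disc and $U^\circ$ is obtained from $U$ by
  removing finitely many suitable small discs. We remove discs around $2,3,4$ as
  well. Apply this to the denominators and to the discriminant of a primitive
  element of $\Lambda'$. Our connection is then holomorphic on a connected
  finite covering of $D^*\times U^\circ$.

  Its monodromy is an action of a subgroup $\Gamma\subset\Z\times\pi_1(U^\circ)$
  of finite index on $\cA/\m^N$, by algebra automorphisms fixing $\eps$. On the
  center $\C[[y]]/(y)^N$ of $\cA/(\m^N+\eps\cA)$, it induces the holonomy of
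  $\cL$. By lemma \ref{lem:linearize}, we may use at the base point the
  coordinates of lemma \ref{lem:holonomy}. Let $\mathbf H$ be the Zariski
  closure of the monodromy group. Its Lie algebra surjects onto that of the
  closure of the holonomy group. Hence it contains derivations
  $\delta_0,\delta_\pm$ inducing $X_{g_0},X_{g_\pm}$. A power of the loop around
  $t=0$ lies in the center of $\Gamma$. The logarithm of the unipotent part of
  its monodromy is a derivation which commutes with $\mathbf H$. Since $X_f$ is
  nilpotent on $\C[[y]]/(y)^N$, a multiple $\delta_f$ of this derivation induces
  $X_f$.

  Let $Z_N$ be the affine variety of all quadruples of derivations of
  $\cA/\m^N$ which kill $\eps$, induce $X_f,X_{g_0},X_{g_\pm}$, and such that
  the first commutes with the other three. We have shown that $Z_N$ is not
  empty. Derivations preserve the radical, so there are truncation maps
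  $Z_{N+1}\to Z_N$. The direct limit of the coordinate rings is a nonzero
  commutative $\C$-algebra of countable dimension. It has a homomorphism to
  $\C$, because $\C$ is uncountable. This gives compatible points of all $Z_N$,
  and hence four derivations of $\cA$ which contradict theorem
  \ref{thm:anomaly}.
\end{proof}

\section{Consequences}
\label{sec:consequences}

Let $J$ be the ideal of theorem \ref{thm:main}. We use two standard facts.

First, let $C^{-2}\to C^{-1}\to C^0$ be a complex of modules without
$\hbar$-torsion which is exact at $C^{-1}$ modulo $\hbar$. Then the cokernel of
the last map has no $\hbar$-torsion.

Second, modules can be localized. In $P[[\hbar]]/(\hbar^k)$, the elements which
are not in $J$ modulo $\hbar$ form an Ore set, with ring of fractions
$P_J[[\hbar]]/(\hbar^k)$. Let $M$ be finitely generated without
$\hbar$-torsion. Localize each $M/\hbar^kM$ and take the inverse limit. The
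result is a finitely generated $P_J[[\hbar]]$-module without $\hbar$-torsion,
with classical limit $(M/\hbar M)_J$.

\subsection{The Quantum Master Equation}

Let $P'$ be the localization of $P$ at a multiplicative set disjoint from $J$.
Let $(X,R)$ be a BFV model for $JP'$ in the sense of \cite{ml}, with Tate
resolution $P'\otimes\Sym(\mathcal M)$. Form the quantum algebra by normal
ordering as in \cite[section 8]{ml}, with the ghosts on the right and the Moyal
product on $P'[[\hbar]]$. A \emph{quantum BRST charge} is an element of degree
one of this algebra which has square zero and reduces to $R$ modulo $\hbar$.

\begin{cor}
  No BFV model for $JP'\subset P'$ admits a quantum BRST charge.
\end{cor}
\begin{proof}
  The quantum algebra acts degree-wise on $(P'\otimes\Sym(\mathcal
  M))[[\hbar]]$, the ghosts acting as $\hbar$ times derivatives. This is well
  defined on the completion, since terms of ghost degree greater than $j$ kill
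  the component of degree $-j$. The action commutes with right multiplication by
  $P'[[\hbar]]$. Each term of a quantum BRST charge contains a ghost. Dividing
  its action by $\hbar$, we obtain a differential which reduces to the Tate
  differential. Its cohomology in degree zero is a cyclic right module without
  $\hbar$-torsion, with classical limit $P'/JP'$. Turn it into a left module by
  the anti-automorphism $\hbar\mapsto-\hbar$, and localize at $J$. This
  contradicts theorem \ref{thm:main}.
\end{proof}

\subsection{Commuting Constraints}

In contrast to the integrable systems of \cite{gvs}, an involutive system can
remain anomalous away from every hypersurface.

\begin{cor}
  For no $r\geq1$ do the Poisson commuting functions $\xi_1+\alpha_1$ and
  $\xi_2+\alpha_2$, regarded as scalar matrices, lift to commuting elements of
  $\Mat_r(P_J[[\hbar]])$.
\end{cor}
\begin{proof}
  Let such lifts act on row vectors from the right, and form their Koszul
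  complex. Modulo $\hbar$ it is a resolution of $K^r$, by lemma
  \ref{lem:ideal}. Its cokernel would be a generic quantization.
\end{proof}

\subsection{Supports}

Finally, the involutivity theorem for deformation quantization modules has no
converse, even locally and even if further components are allowed.

\begin{cor}
  The coisotropic germ $V(J)$ is not an irreducible component of the support of
  any coherent module without $\hbar$-torsion over the Moyal quantization of the
  sheaf of holomorphic functions near $0\in\C^{12}$.
\end{cor}
\begin{proof}
  Let $M$ be the stalk of such a module at the origin. The support of the module
  is that of its classical limit. So $J$ would be a minimal prime of $M/\hbar
  M$, and the localization of $M$ at $J$ would be a generic quantization.
\end{proof}

\begin{rem}
  The Hamiltonians of theorem \ref{thm:anomaly} are polynomials, but lemma
  \ref{lem:glue} is transcendental. We do not know whether every prime
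  coisotropic ideal of a polynomial symplectic algebra has a generic
  quantization.
\end{rem}

\appendix

\section{Matrices over the Weyl Algebra}
\label{sec:weyl}

Let $\kappa$ be an algebraically closed field of characteristic zero. Let
$W=\kappa[[q_1,p_1,\dots,q_d,p_d,\eps]]$ with the Moyal product for
$\hbar=\eps^e$, and let $\cA=\Mat_r(W)$. The algebra $\cA$ is the inverse limit
of the finite-dimensional algebras $\cA/\m^N$. An element is almost scalar if
and only if it is central modulo $\hbar$.

A derivation of $\cA$ is the sum of an inner derivation and a derivation of $W$.
By the formal Poincar\'e lemma, the latter is $\hbar^{-1}$ times an inner one.
So every derivation is $\hbar^{-1}\ad F$, with $F$ almost scalar and unique up
to $\kappa[[\eps]]$. It acts on the center of $\cA/\eps\cA$ by the Hamiltonian
vector field of its symbol. Its Jordan decompositions on the $\cA/\m^N$ are
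compatible, and its semisimple part is again a derivation. Given commuting
semisimple derivations, every element is a convergent sum of joint eigenvectors.

\subsection{Linearization}

The following equivariant form of the quantum Darboux lemma is standard.

\begin{lem}
  \label{lem:linearize}
  Let $(\tilde q_i,\tilde p_i)$ be formal Darboux coordinates. Let
  $D_1,\dots,D_l$, with $0\leq l\leq d$, be commuting semisimple derivations of
  $\cA$ with symbols $\tilde q_j\tilde p_j$. Then $\cA$ has a presentation as a
  matrix algebra over the Weyl algebra on lifts of these coordinates, in which
  $D_j=\hbar^{-1}\ad(\tilde q_j\tilde p_j+\hbar\mu_j)$ with constant diagonal
  matrices $\mu_j$.
\end{lem}
\begin{proof}
  The algebra $\cA/\m=\Mat_r(\kappa)$ has a system of matrix units which are
  joint eigenvectors. Lift the diagonal ones to orthogonal idempotents in the
  complete subalgebra of invariants. Lift those of the first row to
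  eigenvectors in the corresponding corners of $\cA$. Their inverses and
  products complete a system of matrix units consisting of eigenvectors. Its
  commutant is conjugate to $W$ and stable under the $D_j$.

  Lift the coordinates to eigenvectors in this commutant. Suppose they satisfy
  the canonical relations for the bracket $\hbar^{-1}[-,-]$ modulo $\eps^k$. The
  error of order $\eps^k$ is a two-form. It is closed by the Jacobi identity,
  and invariant under the linear vector fields $X_{\tilde q_j\tilde p_j}$. Its
  radial primitive is invariant too. Hence the error can be removed by adding
  $\eps^k$ times eigenvectors with the right eigenvalues. In the limit we obtain
  the presentation. The derivation $D_j-\hbar^{-1}\ad(\tilde q_j\tilde p_j)$
  kills the coordinates and rescales the matrix units. So it equals $\ad\mu_j$.
\end{proof}

\subsection{Weight Vectors}

Single out one pair $(q,p)$, and let $W'$ be the Weyl algebra in the remaining
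variables. We allow $W'$ to contain further central formal variables. Let
$D=\hbar^{-1}\ad(qp+\hbar\mu)$ with $\mu=\mathrm{diag}(\mu_1,\dots,\mu_r)$
constant. If $DA=wA$, the entries of $A$ have the form
\begin{align*}
  A_{ml}=\sum_{i-j+\mu_m-\mu_l=w}A^{ij}_{ml}\,q^ip^j,\qquad A^{ij}_{ml}\in W'.
\end{align*}
Let $\theta$ be a central variable. Define $\psi(A)\in\Mat_r(W'[[\theta]])$ by
\begin{align*}
  \psi(A)_{ml}=\sum_{i,j}A^{ij}_{ml}\prod_{k=0}^{j-1}
  \big(\theta-(\mu_l+k)\hbar\big).
\end{align*}
Partition the indices $l$ into \emph{blocks} according to the class of $\mu_l$
modulo $\Z$.

\begin{lem}
  \label{lem:psi}
  The map $\psi$ is injective on each eigenspace of $D$ and sends $qp+\hbar\mu$
  to $\theta$. Moreover:
  \begin{enumerate}
  \item If $DA'=w'A'$, then
    $\psi(AA')(\theta)=\psi(A)(\theta+w'\hbar)\,\psi(A')(\theta)$.
  \item Modulo $\hbar$, the map $\psi$ is the substitution $q=1$, $p=\theta$.
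  \item If $w\in\Z$, then $\psi(A)$ is block diagonal. If also $w<0$, each block
    is divisible by $\prod_\rho(\theta-\rho\hbar)$, where $\rho$ runs through a
    progression of step one with at least $|w|-C$ terms. The constant $C$
    depends only on $\mu$.
  \end{enumerate}
\end{lem}
\begin{proof}
  In each entry, $i$ is determined by $j$. The products in the definition of
  $\psi$ form a topological basis of $W'[[\theta]]$ over $W'$. This gives
  injectivity. The value on $qp+\hbar\mu$ and statement (2) are immediate.

  Let $p$ act as $\hbar\p_q$ on the formal vectors
  $e_l(\theta)=q^{\theta/\hbar-\mu_l}e_l$. Then
  $Ae_l(\theta)=\sum_m\psi(A)_{ml}\,e_m(\theta+w\hbar)$, which gives (1).

  For (3), an entry $A_{ml}$ vanishes unless $\mu_m-\mu_l\in\Z$. If $w<0$, all
  its terms have $j\geq|w|+\mu_m-\mu_l$. So $\psi(A)_{ml}$ contains the factors
  with $\rho=\mu_l,\mu_l+1,\dots,\mu_m+|w|-1$. Within a block these ranges have
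  at least $|w|-C$ consecutive terms in common, where $C$ is the largest
  difference of two $\mu_l$ in the same block.
\end{proof}

\section{Slopes}
\label{sec:slopes}

Let $K$ and $\alpha_1,\alpha_2\in K$ be as in section \ref{sec:obstruction}. The
algebra $\cO=K[[\eps]]$ is a complete, noncommutative discrete valuation ring
with central uniformizer $\eps$. Normalize its valuation by $v(\hbar)=1$. Let
$E\neq0$ be a finite-dimensional left vector space over the skew field
$\cO[\eps^{-1}]$. Let $\nabla_1,\nabla_2$ be commuting operators on $E$ with
$[\nabla_i,k]=\p_{x_i}k$ for all scalars $k$. A \emph{lattice} is the $\cO$-span
of a basis. Each lattice defines a norm on $E$, and any two of these norms are
equivalent. By an \emph{extension} we mean a finite extension of $K$ together
with the adjunction of a root of $\eps$, which becomes the new uniformizer.

\begin{lem}
  \label{lem:slopes}
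  Assume that the operators $\hbar\nabla_i+\alpha_i$ preserve a lattice and are
  nilpotent on its reduction modulo $\eps$. After an extension, and after
  replacing $E$ by a nonzero subspace stable under both $\nabla_i$, there are
  $a_i\in\cO$ with $a_i\equiv\alpha_i\pmod\eps$ such that the operators
  $\nabla_i+a_i/\hbar$ preserve a common lattice.
\end{lem}
\begin{proof}
  The hypothesis passes to extensions and to stable subspaces. Taking the
  dimension minimal, we may assume that $E$ has no proper nonzero stable
  subspace, even after an extension.

  We first treat one operator $D=\nabla_i+a/\hbar$, where $a\in\cO$. Note that
  $v([D,k])\geq v(k)$ for all scalars $k$. For each vector $m$ of a basis, take
  the shortest relation $D^dm=\sum_{j<d}c_jD^jm$. Let $s$ be the maximum of zero
  and of all the numbers $-v(c_j)/(d-j)$. Adjoin $\hbar^s$ temporarily. For each
  $m$, the vectors $(\hbar^sD)^jm$ with $j<d$ span a module stable under
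  $\hbar^sD$. The sum of these modules is a stable lattice. If $s=0$, then $D$
  itself preserves a lattice.

  Let $s>0$. The reduction $\bar D$ of $\hbar^sD$ on this lattice is $K$-linear.
  We claim that it has only one eigenvalue. Otherwise, extend $K$ and choose a
  basis adapted to the generalized eigenspaces. A change of basis by $1+\eps^jZ$
  alters the coefficient of $\eps^j$ in the matrix of $\hbar^sD$ by a commutator
  of $\bar D$ with $Z$; derivatives and Moyal corrections have higher order. So
  the off-diagonal blocks can be removed order by order, and $E$ splits into
  $\nabla_i$-stable summands. A component of the other operator $\nabla$ between
  two distinct summands is linear over the skew field and commutes with $D$. If
  it were nonzero, a multiple of it would reduce to a nonzero intertwiner
  between distinct generalized eigenspaces of $\bar D$. Hence the summands are
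  stable under both operators. This contradicts minimality and proves the claim.

  The eigenvalue $\lambda$ lies in $K$, as one sees from the trace. The operator
  $\hbar^sD-\lambda$ is topologically nilpotent. Consider a vector $m$ for which
  the maximum $s$ is attained. On the module it generates, $\hbar^sD$ reduces to
  a companion matrix which is not nilpotent and has characteristic polynomial
  $(Z-\lambda)^d$. Hence $\lambda\neq0$ and $v(c_{d-1})=-s$. It follows that
  $\hbar^s$ was already in $\cO$, and that the spectral radius
  $\lim\|D^j\|^{1/j}$ equals $|\hbar|^{-s}$. Replacing $a$ by
  $a-\lambda\hbar^{1-s}$ decreases the spectral radius, and hence $s$.

  For $a=\alpha_i$, the hypothesis gives $s<1$. The values of $s$ lie in the
  discrete set $v(\cO)$. So finitely many steps lead to
  $a_i\equiv\alpha_i\pmod\eps$ such that $D_i=\nabla_i+a_i/\hbar$ preserves some
  lattice $L_i$.

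  It remains to find a common lattice. The commutator $[D_1,D_2]$ is left
  multiplication by a scalar $k$. Use the norm defined by $L_2$. Then
  $\|D_2\|\leq1$, and the powers of $D_1$ are bounded. Hence the operators
  $(\ad D_1)^j(D_2^j)$ are bounded. By the Leibniz rule, such an operator equals
  $j!\,k^j$ plus products of factors $D_2$ with at most $j-1$ scalars of norm at
  most $|k|$. If $|k|>1$, its norm is $|k|^j$, which is unbounded. So $k\in\cO$.
  The module $\sum_jD_1^jL_2$ is bounded and hence a lattice. It is stable under
  $D_1$, and also under $D_2$ because $k\in\cO$.
\end{proof}

\end{document}
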